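\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16cm,textheight=21cm,heightrounded]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}

\title[Direct minimization for a critical system with $K$-wise interaction]{On least energy solutions for a critical competitive Schr\"odinger system with $K$-wise interaction: a proof by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

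\begin{document}

\begin{abstract}
We give a short proof of the existence theorem of Fan, Giaretto and Soave for a Sobolev critical Schr\"odinger system in which all the components compete through a single product: for every negative coupling there is a least energy fully non-trivial solution, on any smooth bounded domain if $N=5,6$, and under their explicit condition on the data if $N=3,4$. We replace the Nehari identities by inequalities. Below the concentration threshold the resulting set is stable under weak limits, so the direct method applies, and test functions do not have to be projected. No Palais--Smale sequence, limiting system or generalized gradient is needed. The same argument also recovers the strong competition limit.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns least energy solutions, with no vanishing component, of the system
\begin{equation}\label{eq:system}
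\begin{cases}
-\Delta u_i+\lambda_i u_i=\mu_i|u_i|^{p-2}u_i+\beta f_q(u_i)\displaystyle\prod_{j\ne i}|u_j|^q &\text{in }\Omega\\
u_i\in H_0^1(\Omega)
\end{cases}
\qquad i=1,\dots,K,
\end{equation}
on a smooth bounded domain $\Omega\subset\R^N$. Throughout, $\mu_i>0$, $\beta<0$,
\[
N\ge3,\qquad K\ge3,\qquad p=2^*=\frac{2N}{N-2},\qquad q=\frac pK\ge1,
\]
and $f_q(s)=|s|^{q-2}s$ for $s\ne0$, $f_q(0)=0$. These restrictions force $N\le6$, and $K=3$ when $N=5,6$. We write $\Lambda_1<\Lambda_2$ for the first two Dirichlet eigenvalues of $\Omega$, $|\cdot|_s$ for the $L^s$ norm, and $S$ for the best constant in the Sobolev inequality $S|v|_p^2\le|\nabla v|_2^2$. The linear coefficients satisfy the Brezis--Nirenberg assumption
\begin{equation}\label{eq:lambda}\tag{$\Lambda$}
-\Lambda_1<\lambda_i<0\quad\text{if }N\ge4,\qquad\qquad
-\Lambda_1<\lambda_i<-\lambda^*(\Omega)\quad\text{if }N=3,
\end{equation}
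where $\lambda^*(\Omega)$ is the infimum of those $\lambda>0$ for which $|\nabla v|_2^2-\lambda|v|_2^2<S|v|_p^2$ for some $v\in H_0^1(\Omega)$.

Critical competitive systems of two equations were solved by Chen and Zou \cite{CZ12,CZ15}. Systems with more components and pairwise couplings are treated in \cite{CS19,TY20,TYZ22}. In particular, Clapp and Szulkin \cite{CS19} simplified the variational framework by reducing it to a $C^1$ functional on an open subset of a product of spheres. Their result requires interaction exponents larger than $1$, and at least $4/3$ if $N=5$, whereas in \eqref{eq:system} one has $q=10/9$ for $N=5$ and $q=1$ for $N=6$.

Least energy solutions for the $K$-wise coupling were studied by Giaretto and Soave \cite{GS26} in the subcritical range. The critical system \eqref{eq:system} is the subject of the recent paper \cite{FGS26a} by Fan, Giaretto and Soave, whose companion \cite{FGS26b} deals with $\beta>0$. All the theorems below are due to \cite{FGS26a}. Our contribution is a simpler proof, which uses no result of that paper.

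\subsection{Setting and main results}

Let $H:=H_0^1(\Omega,\R^K)$. By \eqref{eq:lambda}, the formula $\|v\|_i^2:=|\nabla v|_2^2+\lambda_i|v|_2^2$ defines an equivalent Hilbert norm on $H_0^1(\Omega)$. The energy of $\mf u\in H$ is
\[
E(\mf u):=\sum_{i=1}^K\Big(\frac12\|u_i\|_i^2-\frac{\mu_i}p|u_i|_p^p\Big)+\frac{|\beta|}qP(\mf u),
\qquad\text{where}\quad
P(\mf u):=\int_\Omega\prod_{j=1}^K|u_j|^q\,dx.
\]
We call $\mf u$ \emph{fully non-trivial} if $u_i\not\equiv0$ for all $i$. Set
\[
g_i(v):=\|v\|_i^2-\mu_i|v|_p^p,\qquad G_i(\mf u):=g_i(u_i)+|\beta|P(\mf u).
\]
Testing the $i$-th equation with $u_i$ shows that every fully non-trivial weak solution lies in the component-wise Nehari set
\[
\cM:=\{\mf u\in H:\ u_i\not\equiv0\text{ and }G_i(\mf u)=0\text{ for all }i\}.
\]
Hence a solution which attains $\cB:=\inf_{\cM}E$ has least energy among the fully non-trivial ones. The energies of a scalar ground state and of a scalar bubble are, respectively,
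\[
B_i:=\frac1N\bigg(\inf_{v\in H_0^1(\Omega)\setminus\{0\}}\frac{\|v\|_i^2}{\mu_i^{2/p}|v|_p^2}\bigg)^{N/2},
\qquad
A_i:=\frac1N\mu_i^{-\frac{N-2}2}S^{N/2}.
\]
The main existence result of \cite{FGS26a} consists of the next two statements (Theorems 1.2 and 1.3 there).

\begin{theorem}\label{thm:56}
Let $N\in\{5,6\}$ and assume \eqref{eq:lambda}. For every $\beta<0$, system \eqref{eq:system} has a nonnegative fully non-trivial solution with energy $\cB$.
\end{theorem}

\begin{theorem}\label{thm:34}
Let $N\in\{3,4\}$, assume \eqref{eq:lambda}, and label the components so that $B_1\le\dots\le B_K$. If
\begin{equation}\label{eq:C}\tag{$C$}
\frac1N\Big(\max_i\mu_i^{-\frac{N-2}2}\Big)\Big(\Lambda_2+\max_i\lambda_i\Big)^{N/2}|\Omega|<B_{K-1}+\min_iA_i,
\end{equation}
then, for every $\beta<0$, system \eqref{eq:system} has a nonnegative fully non-trivial solution with energy $\cB$.
\end{theorem}

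As in \cite{FGS26a}, the relevant threshold is the energy of one bubble and $K-1$ ground states:
\[
T:=\min_{1\le\ell\le K}T_\ell,\qquad T_\ell:=A_\ell+\sum_{k\ne\ell}B_k .
\]
It also governs the limit $\beta\to-\infty$, and our method gives \cite[Theorem 1.4]{FGS26a} with little extra work. Let
\[
\cM_\infty:=\{\mf u\in H:\ P(\mf u)=0,\ u_i\not\equiv0\text{ and }g_i(u_i)=0\text{ for all }i\}.
\]
On this set $E$ does not depend on $\beta$.

\begin{theorem}\label{thm:limit}
Under the assumptions of Theorem \ref{thm:56} or \ref{thm:34}, let $\beta_n\to-\infty$, and let $\mf u_n$ be a solution as in that theorem for $\beta=\beta_n$. Then $\beta_nP(\mf u_n)\to0$, and along a subsequence one of the following occurs:
\begin{enumerate}
\item for some $\ell$ with $T_\ell=T$ we have $u_{n,\ell}\rightharpoonup0$, while for each $k\ne\ell$ the sequence $u_{n,k}$ converges strongly in $H_0^1(\Omega)$ to a positive least energy solution of $-\Delta v+\lambda_kv=\mu_k|v|^{p-2}v$;
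\item $\mf u_n$ converges strongly in $H$ to a minimizer of $E$ on $\cM_\infty$.
\end{enumerate}
The first alternative is impossible if $N\in\{3,4,6\}$.
\end{theorem}

Let us compare the two proofs of existence. In \cite{FGS26a}, Ekeland's principle on $\cM$ produces a Palais--Smale sequence, with Clarke's multiplier rule when $q=1$. The loss of components is then excluded case by case. This uses a Brezis--Lieb lemma for the product, Miranda's theorem, and the least energy level of the system in $\R^N$. For $N=5,6$, the test function contains a bubble close to $\partial\Omega$, and it is projected onto $\cM$ by the implicit function theorem.

All these steps can be omitted if one minimizes $\sum_i\|u_i\|_i^2$ under the \emph{inequalities} $G_i\le0$. There are three reasons.
\begin{itemize}
\item Each component costs at least $B_i$, so below the level $T$ each component has less energy than its own bubble. The inequalities $G_i\le0$ then pass to weak limits one at a time, and the coupling only requires Fatou's lemma.
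\item Shrinking one component cannot violate the other constraints, so a minimizer lies in $\cM$.
\item A test function only has to satisfy inequalities, so crude one-sided bounds suffice. Moreover, the bubble can be centered at any fixed point of $\Omega$.
\end{itemize}
Finally, a single one-sided variation yields the equations for all $q\ge1$.

Several ingredients are borrowed. Nehari inequalities are a familiar device for scalar equations and for subcritical cubic systems; see the work of Lin and Wei \cite{LW05}, and \cite[Section 2]{ST16}. What we add is that, in the critical competitive problem, they make the analysis of Palais--Smale sequences unnecessary. Lemma \ref{lem:weak} is Lieb's scalar argument from \cite[Lemma 1.2]{BN83}, and truncating a bubble by subtracting a constant goes back to Aubin's work on the Yamabe problem. From \cite{FGS26a} we keep the threshold $T$, the use of two ground states and a bubble cut at radius $\eps^{1/4}$, and the already short proof of Lemma \ref{lem:34}. Up to sign, the matrix in Proposition \ref{prop:solution} is the one in \cite{GS26,FGS26a}, and the use of (F4) below for $q=1$ follows \cite{CSS26,FGS26a}.

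\subsection*{Structure of the paper}
Section \ref{sec:setting} lists the classical facts that we use and introduces the relaxed problem. Theorems \ref{thm:56} and \ref{thm:34} are proved in Section \ref{sec:existence}. The last two sections are complements: Section \ref{sec:limit} contains the proof of Theorem \ref{thm:limit}, and Section \ref{sec:sync} a brief proof of the criterion of \cite{FGS26a} for synchronized solutions.

\section{Variational setting with relaxed constraints}\label{sec:setting}

We rely on four classical facts, all about scalar functions.
\begin{itemize}
\item[(F1)] \cite{Au76,Ta76} The function $V(x)=[N(N-2)]^{\frac{N-2}4}(1+|x|^2)^{-\frac{N-2}2}$ on $\R^N$ satisfies $|\nabla V|_2^2=|V|_p^p=S^{N/2}$.
\item[(F2)] \cite{BN83} Under \eqref{eq:lambda} we have $0<B_i<A_i$, and the equation $-\Delta z+\lambda_iz=\mu_iz^{p-1}$ has a positive solution $z_i\in H_0^1(\Omega)\cap C^1(\overline\Omega)$ with $\|z_i\|_i^2=\mu_i|z_i|_p^p=NB_i$.
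\item[(F3)] \cite{BL83} If $(v_n)$ is bounded in $L^p$ and $v_n\to v$ a.e., then $|v_n|_p^p=|v|_p^p+|v_n-v|_p^p+o(1)$.
\item[(F4)] If $v\in H_0^1(\Omega)$ and $\Delta v\in L^s(\Omega)$ with $1<s<\infty$, then $v\in W^{2,s}_{\mathrm{loc}}(\Omega)$ and $\Delta v=0$ a.e.\ on $\{v=0\}$. The first claim follows from \cite[Theorem 9.9]{GT} and Weyl's lemma, and the second from \cite[Lemma 7.7]{GT}, applied to $v$ and to its first derivatives.
\end{itemize}

The relaxed problem is
\[
\tB:=\inf_{\tM}J,\qquad J(\mf u):=\frac1N\sum_{i=1}^K\|u_i\|_i^2,\qquad
\tM:=\{\mf u\in H:\ u_i\not\equiv0\text{ and }G_i(\mf u)\le0\text{ for all }i\}.
\]
Since $\frac1N+\frac1p=\frac12$ and $Kq=p$, we have
\begin{equation}\label{eq:EJ}
E=J+\frac1p\sum_{i=1}^KG_i .
\end{equation}
Thus $E=J$ on $\cM\subset\tM$, and $\tB\le\cB$.

If $v\not\equiv0$ and $g_i(v)\le0$, the quotient in the definition of $B_i$ is at most $(\|v\|_i^2)^{1-2/p}=(\|v\|_i^2)^{2/N}$. Therefore
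\begin{equation}\label{eq:lower}
v\not\equiv0,\quad g_i(v)\le0\qquad\Longrightarrow\qquad\|v\|_i^2\ge NB_i .
\end{equation}
This applies to every component of an element of $\tM$, and gives
\begin{equation}\label{eq:bounds}
B_i\le\frac1N\|u_i\|_i^2\le J(\mf u)-\sum_{k\ne i}B_k\le A_i+J(\mf u)-T\qquad\text{for all }\mf u\in\tM\text{ and all }i.
\end{equation}

To pass to weak limits we use the function $\theta_i(\alpha):=\alpha-\mu_i(\alpha/S)^{p/2}$. It vanishes at $0$ and at $NA_i$, and is positive in between.

\begin{lemma}\label{lem:weak}
If $v_n\to v$ weakly in $H_0^1(\Omega)$ and a.e., and $\|v_n\|_i^2\to m$, then $m\ge\|v\|_i^2$ and
\[
\liminf_{n\to\infty}g_i(v_n)\ge g_i(v)+\theta_i\big(m-\|v\|_i^2\big).
\]
\end{lemma}

\begin{proof}
By weak convergence, $\|v_n-v\|_i^2\to\alpha:=m-\|v\|_i^2$. As $v_n\to v$ in $L^2(\Omega)$, also $|\nabla(v_n-v)|_2^2\to\alpha$. By (F3) and the Sobolev inequality,
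\[
g_i(v_n)=g_i(v)+\alpha-\mu_i|v_n-v|_p^p+o(1)\ge g_i(v)+\theta_i(\alpha)+o(1).\qedhere
\]
\end{proof}

\section{Existence of least energy solutions}\label{sec:existence}

We first check that the assumptions of either existence theorem imply
\begin{equation}\label{eq:E}\tag{E}
\tB<T .
\end{equation}
We then show that \eqref{eq:E} yields a minimizer, and that this minimizer solves \eqref{eq:system}.

\subsection{The energy estimate}

\begin{lemma}\label{lem:56}
Under the assumptions of Theorem \ref{thm:56}, \eqref{eq:E} holds for every $\beta<0$.
\end{lemma}

\begin{proof}
Here $K=3$ and $q(N-2)=2N/3$, and we may assume that $T=T_3$. Let $U:=\mu_3^{-(N-2)/4}V$, so that $|\nabla U|_2^2=\mu_3|U|_p^p=NA_3$ by (F1). For $R\ge1$, let $h_R\le CR^{2-N}$ be the value of $U$ on $\{|x|=R\}$, and set $U_R:=(U-h_R)^+$. This function vanishes for $|x|\ge R$, and
\[
|\nabla U_R|\le|\nabla U|,\qquad U_R\ge U_1,\qquad U_R^p\ge U^p-p\,h_RU^{p-1},\qquad U_R^q\le C|x|^{-2N/3}.
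\]
The third inequality follows from convexity, because $0\le U-U_R\le h_R$. Given a ball $B(y,\eps R)\subset\Omega$, let
\[
w(x):=\eps^{-\frac{N-2}2}U_R\Big(\frac{x-y}\eps\Big)\in H_0^1(\Omega).
\]
We integrate the four inequalities and rescale. Since $\lambda_3<0$ and $U^{p-1}\in L^1(\R^N)$, we obtain
\[
\|w\|_3^2\le NA_3-\kappa\eps^2,\qquad
\mu_3|w|_p^p\ge NA_3-CR^{2-N},\qquad
|w|_q^q\le C(\eps^2R)^{N/3},
\]
where $\kappa:=|\lambda_3|\,|U_1|_2^2>0$ and $C$ does not depend on $\eps$, $R$, $y$.

For $\eps\in(0,1)$ consider
\begin{equation}\label{eq:competitor}
\mf u:=(sz_1,sz_2,w),\qquad s:=\Big(1+\frac{\kappa\,\eps^2}{2N(B_1+B_2)}\Big)^{1/2}.
\end{equation}
For $k=1,2$ we have $g_k(sz_k)=NB_k(s^2-s^p)\le-NB_k(\frac p2-1)(s^2-1)$. Hence, for some $c>0$ independent of $\eps$, $R$, $y$,
\begin{equation}\label{eq:gain}
J(\mf u)\le T-\frac{\kappa}{2N}\eps^2,\qquad g_i(u_i)\le-c\,\eps^2+CR^{2-N}\quad(i=1,2,3).
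\end{equation}
Moreover, $P(\mf u)\le C(\eps^2R)^{N/3}$, because $z_1$ and $z_2$ are bounded.

Now fix any $y\in\Omega$ and take $R=\eps^{-3/4}$, so that $B(y,\eps R)\subset\Omega$ for small $\eps$. As $N\ge5$,
\[
G_i(\mf u)\le-c\,\eps^2+C\eps^{9/4}+C|\beta|\,\eps^{25/12}<0\qquad(i=1,2,3)
\]
for small $\eps$. Thus $\mf u\in\tM$ and $J(\mf u)<T$.
\end{proof}

\begin{lemma}\label{lem:34}
Under the assumptions of Theorem \ref{thm:34}, there is $\mf u\in\cM_\infty$ with $J(\mf u)<T$. In particular, \eqref{eq:E} holds for every $\beta<0$.
\end{lemma}

\begin{proof}
Let $e$ be a Dirichlet eigenfunction for $\Lambda_2$, which necessarily changes sign. Take $u_k:=z_k$ for $k\le K-2$, and let $u_{K-1}$ and $u_K$ be the positive multiples of $e^+$ and $e^-$ for which $g_i(u_i)=0$. Then $\mf u\in\cM_\infty\subset\tM$. For $i=K-1,K$, set $\Omega_i:=\{u_i>0\}$. The equation for $e$ and H\"older's inequality give
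\[
\|u_i\|_i^2=(\Lambda_2+\lambda_i)|u_i|_2^2\le(\Lambda_2+\lambda_i)|\Omega_i|^{\frac2N}|u_i|_p^2
=(\Lambda_2+\lambda_i)|\Omega_i|^{\frac2N}\big(\mu_i^{-1}\|u_i\|_i^2\big)^{1-\frac2N},
\]
that is, $\|u_i\|_i^2\le\mu_i^{-(N-2)/2}(\Lambda_2+\lambda_i)^{N/2}|\Omega_i|$. Since $\Omega_{K-1}$ and $\Omega_K$ are disjoint, \eqref{eq:C} and the ordering of the $B_k$ yield
\[
J(\mf u)<\sum_{k=1}^{K-2}B_k+B_{K-1}+\min_iA_i\le T.\qedhere
\]
\end{proof}

\subsection{Minimization on the relaxed set}

\begin{proposition}\label{prop:min}
If \eqref{eq:E} holds, then $\tB$ is attained by a nonnegative $\mf u\in\cM$. In particular, $E(\mf u)=\cB=\tB$.
\end{proposition}

\begin{proof}
Let $(\mf u_n)\subset\tM$ be a minimizing sequence. Taking absolute values of the components, we may assume that it is nonnegative. It is bounded in $H$, so along a subsequence $\mf u_n\to\mf u$ weakly and a.e., and $\|u_{n,i}\|_i^2\to m_i$. By \eqref{eq:bounds} and \eqref{eq:E}, we have $0<m_i<NA_i$ for every $i$. Lemma \ref{lem:weak} for $g_i$ and Fatou's lemma for $P$ give
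\[
0\ge\liminf_{n\to\infty}G_i(\mf u_n)\ge G_i(\mf u)+\theta_i\big(m_i-\|u_i\|_i^2\big).
\]
The last term is nonnegative, so $G_i(\mf u)\le0$. If $u_i\equiv0$, then $G_i(\mf u)=0$ and the inequality reads $0\ge\theta_i(m_i)$, which is false. Hence $\mf u\in\tM$, and $J(\mf u)=\tB$ by weak lower semicontinuity.

Suppose that $G_i(\mf u)<0$ for some $i$, and replace $u_i$ by $tu_i$ with $t<1$ close to $1$. Then $G_i$ stays negative, no other $G_j$ increases, and $J$ strictly decreases. This contradicts minimality, so $\mf u\in\cM$.
\end{proof}

\begin{proposition}\label{prop:solution}
If $\mf u\in\cM$ is nonnegative and $J(\mf u)=\tB$, then $\mf u$ is a weak solution of \eqref{eq:system}.
\end{proposition}

\begin{proof}
Fix $i$ and $\varphi\in H_0^1(\Omega)$, and let $\mf u^t$ be obtained from $\mf u$ by replacing $u_i$ with $u_i+t\varphi$. The function $t\mapsto P(\mf u^t)$ is convex on $\R$. Hence $E(\mf u^t)$ and $G_j(\mf u^t)$ have finite right derivatives at $t=0$, which we call $D(\varphi)$ and $\gamma_j$.

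\medskip
\noindent\textit{Step 1: $D(\varphi)\ge0$.}
For $c\in\R^K$, define $\mf v^t$ by $v_j^t:=(1+tc_j)u_j^t$. Put $d:=|\beta|P(\mf u)$, so that $\mu_j|u_j|_p^p=\|u_j\|_j^2+d$ for all $j$. Using these identities, $p=Kq$, and the homogeneity of each term of $E$ and $G_j$, we find as $t\to0^+$
\[
E(\mf v^t)=E(\mf u)+tD(\varphi)+o(t),\qquad G_j(\mf v^t)=t\big(\gamma_j-(Mc)_j\big)+o(t),
\]
where
\[
(Mc)_j:=(p-2)\|u_j\|_j^2\,c_j+qd\sum_{k=1}^K(c_j-c_k).
\]
(The first-order contribution of $c$ to $E$ is $t\sum_jc_jG_j(\mf u)=0$.) The matrix $M$ is invertible, since
\[
c\cdot Mc=(p-2)\sum_j\|u_j\|_j^2\,c_j^2+qd\sum_{j<k}(c_j-c_k)^2>0\qquad\text{for }c\ne0 .
\]
Given $\delta>0$, we can therefore choose $c$ so that $G_j(\mf v^t)=-\delta t+o(t)$ for all $j$. For small $t>0$ we then have $\mf v^t\in\tM$, whence $J(\mf v^t)\ge J(\mf u)=E(\mf u)$. By \eqref{eq:EJ}, $E(\mf v^t)\ge E(\mf u)-K\delta t/p+o(t)$. Thus $D(\varphi)\ge-K\delta/p$, and we let $\delta\to0$.

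\medskip
\noindent\textit{Step 2: the $i$-th equation.}
Set $W:=|\beta|\prod_{j\ne i}u_j^q$. We must show that the linear form
\[
L(\varphi):=\int_\Omega\Big(\nabla u_i\cdot\nabla\varphi+\big(\lambda_iu_i-\mu_iu_i^{p-1}+f_q(u_i)W\big)\varphi\Big)dx
\]
vanishes. If $q>1$, then $D=L$, and Step 1 applied to $\pm\varphi$ gives $L=0$.

If $q=1$, let $Z:=\{u_i=0\}$. By dominated convergence, $D(\varphi)=L(\varphi)+\int_ZW|\varphi|\,dx$. Since now $K=p$, H\"older's inequality shows that $W\in L^{p'}(\Omega)$, with $p'=p/(p-1)$. Step 1 applied to $\pm\varphi$ gives
\[
|L(\varphi)|\le|W|_{p'}\|\varphi\|_{L^p(Z)}\qquad\text{for all }\varphi\in H_0^1(\Omega).
\]
By the Hahn--Banach theorem, $L(\varphi)=\int_\Omega\sigma\varphi\,dx$ for some $\sigma\in L^{p'}(\Omega)$ which vanishes outside $Z$. In other words,
\[
-\Delta u_i=\sigma-\lambda_iu_i+\mu_iu_i^{p-1}-f_1(u_i)W\in L^{p'}(\Omega).
\]
On $Z$ the right-hand side equals $\sigma$, and the left-hand side vanishes a.e.\ by (F4). Hence $\sigma=0$ and $L=0$.
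\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:56} and \ref{thm:34}]
Estimate \eqref{eq:E} holds by Lemma \ref{lem:56} or Lemma \ref{lem:34}. Proposition \ref{prop:min} gives a nonnegative $\mf u\in\cM$ with $E(\mf u)=J(\mf u)=\cB=\tB$, and $\mf u$ solves \eqref{eq:system} by Proposition \ref{prop:solution}.
\end{proof}

\section{The strong competition limit}\label{sec:limit}

We relax the limit problem in the same way, setting
\[
\tM_\infty:=\{\mf u\in H:\ P(\mf u)=0,\ u_i\not\equiv0\text{ and }g_i(u_i)\le0\text{ for all }i\},\qquad\tB_\infty:=\inf_{\tM_\infty}J .
\]
Note that $\cM_\infty\subset\tM_\infty\subset\tM$ for every $\beta<0$.

\begin{lemma}\label{lem:gap}
Under the assumptions of Theorem \ref{thm:limit}, if $N\in\{3,4,6\}$, then $\tB_\infty<T$.
\end{lemma}

\begin{proof}
For $N=3,4$ this follows from Lemma \ref{lem:34}. For $N=6$ we cut a hole in $z_1$ near the boundary, an idea of \cite{CZ15} also used in \cite{FGS26a}. Take $\mf u$ as in \eqref{eq:competitor}, now with $R=\eps^{-3/5}$ and with $y\in\Omega$ at distance $r:=\eps R=\eps^{2/5}$ from $\partial\Omega$. Replace $z_1$ by $\eta z_1$, where $\eta(x):=\min\{1,(|x-y|/r-1)^+\}$. Then $P(\mf u)=0$.

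On $\Omega\cap B(y,2r)$ we have $z_1\le Cr$ and $|\nabla\eta|\le1/r$, so $\eta z_1$ and its gradient are bounded uniformly in $\eps$. Outside this ball, $\eta z_1=z_1$. Hence the replacement changes $J$ and $g_1$ by $O(r^6)$. Since $r^6=R^{-4}=\eps^{12/5}=o(\eps^2)$, it follows from \eqref{eq:gain} that $\mf u\in\tM_\infty$ and $J(\mf u)<T$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By \eqref{eq:E} and Proposition \ref{prop:min}, $J(\mf u_n)\le\min\{T,\tB_\infty\}$. So $(\mf u_n)$ is bounded, and so is $|\beta_n|P(\mf u_n)=-g_i(u_{n,i})$. Along a subsequence, $\mf u_n\to\mf u$ weakly and a.e., $\|u_{n,i}\|_i^2\to m_i$, and $|\beta_n|P(\mf u_n)\to d\ge0$. Fatou's lemma gives $P(\mf u)=0$. By \eqref{eq:bounds} we have $NB_i\le m_i\le NA_i$, and by Lemma \ref{lem:weak}
\begin{equation}\label{eq:limit}
0\ge-d\ge g_i(u_i)+\theta_i\big(m_i-\|u_i\|_i^2\big)\ge g_i(u_i)\qquad\text{for all }i.
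\end{equation}

\noindent\textbf{Case 1: $u_\ell\equiv0$ for some $\ell$.}
Then \eqref{eq:limit} forces $d=0$ and $\theta_\ell(m_\ell)=0$, that is, $m_\ell=NA_\ell$. Consequently
\[
T\ge\lim_{n\to\infty}J(\mf u_n)=\frac1N\sum_im_i\ge T_\ell\ge T,
\]
so $T_\ell=T$ and $m_k=NB_k$ for every $k\ne\ell$. For such $k$ we have $m_k<NA_k$, and hence $u_k\not\equiv0$ by what we have just shown. By \eqref{eq:limit} and \eqref{eq:lower}, $\|u_k\|_k^2\ge NB_k=m_k$. Therefore $u_{n,k}\to u_k$ strongly, and $\|u_k\|_k^2=\mu_k|u_k|_p^p=NB_k$. Thus $u_k\ge0$ minimizes the quotient defining $B_k$ and is a least energy solution of the scalar equation. It is positive by the strong maximum principle. This is alternative (1). It entails $\tB_\infty\ge\lim_nJ(\mf u_n)=T$, which Lemma \ref{lem:gap} excludes for $N\in\{3,4,6\}$.

\medskip
\noindent\textbf{Case 2: $\mf u$ is fully non-trivial.}
By \eqref{eq:limit}, $\mf u\in\tM_\infty$, so
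\[
\tB_\infty\le J(\mf u)\le\lim_{n\to\infty}J(\mf u_n)\le\tB_\infty .
\]
Hence the convergence is strong, $\mf u$ minimizes $J$ on $\tM_\infty$, and $g_i(u_i)=-d$ for all $i$. If $d>0$, then $t\mf u\in\tM_\infty$ for $t<1$ close to $1$, contradicting minimality. So $d=0$ and $\mf u\in\cM_\infty$. As $E=J$ on $\cM_\infty$, this is alternative (2).

\medskip
In both cases $d=0$. The argument applies to any subsequence, so $\beta_nP(\mf u_n)\to0$ along the whole sequence.
\end{proof}

\section{Synchronized solutions}\label{sec:sync}

This section is independent of the previous ones. Suppose that $\lambda_i=\lambda$ for all $i$, and let $\omega\in H_0^1(\Omega)$ be a positive solution of $-\Delta\omega+\lambda\omega=\omega^{p-1}$. For $\ell_1,\dots,\ell_K>0$, the vector $(\ell_1\omega,\dots,\ell_K\omega)$ solves \eqref{eq:system} exactly when
\begin{equation}\label{eq:algebraic}
\mu_i\ell_i^p-\ell_i^2=|\beta|\prod_{j=1}^K\ell_j^q,\qquad i=1,\dots,K.
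\end{equation}
The following criterion is proved in \cite[Theorem 1.1]{FGS26a} by continuation. It becomes immediate if the right-hand side of \eqref{eq:algebraic} is taken as a parameter, as is done in \cite{FGS26b} for $\beta>0$.

\begin{proposition}
System \eqref{eq:algebraic} has exactly one positive solution if $0<|\beta|^K<\prod_i\mu_i$, and none if $|\beta|^K\ge\prod_i\mu_i$.
\end{proposition}

\begin{proof}
For $d>0$, the equation $\mu_i\ell^p-\ell^2=d$ has a unique positive root $\ell_i(d)$. It increases continuously from $\mu_i^{-1/(p-2)}$ to $+\infty$ as $d$ runs over $(0,\infty)$. Positive solutions of \eqref{eq:algebraic} correspond to the values of $d$ with $d=|\beta|\prod_j\ell_j(d)^q$. Since $Kq=p$, this means
\[
|\beta|^K=\prod_{i=1}^K\frac d{\ell_i(d)^p}=\prod_{i=1}^K\big(\mu_i-\ell_i(d)^{2-p}\big).
\]
The right-hand side is an increasing bijection from $(0,\infty)$ onto $(0,\prod_i\mu_i)$.
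\end{proof}

\end{document}
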